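\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Om}{\widetilde{\Omega}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Cartier Isomorphism for Frobenius Liftable Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

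\section{Introduction}

Cartier's theorem \cite{Cartier} computes the cohomology sheaves of the de Rham
complex of a smooth variety in characteristic $p$. On a normal variety $X$ one
can work with the Zariski--de Rham complex $\Om^\bullet_X$, the direct image of
the de Rham complex of the smooth locus. Blickle \cite{Blickle} constructed a
Cartier operator
\[
  \Ct:\ \HH^a(F_*\Om^\bullet_X) \longrightarrow \Om^a_X
\]
and proved that it is an isomorphism if $X$ is toric or toroidal. In the toric
case its inverse comes from a split injection of complexes
\begin{equation}\label{split}
  \bigoplus_a \Om^a_X[-a] \longrightarrow F_*\Om^\bullet_X .
\end{equation}
He asked for which varieties $\Ct$ is an isomorphism.

By work of Buch, Thomsen, Lauritzen and Mehta \cite{BTLM}, a split injection
\eqref{split} exists whenever $X$ is \emph{Frobenius liftable}, that is, lifts
modulo $p^2$ together with its Frobenius. This makes $\Ct$ surjective but leaves
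its kernel undetermined. Blickle shows that the kernel vanishes by using the
monomial description of forms on a toric variety. The later isomorphism theorems
known to us also use explicit local models. Satriano \cite[Prop.~4.4]{Satriano}
treats quotient singularities by finite linearly reductive group schemes, and
Felten, Filip and Ruddat \cite{FFR} prove an analog for the relative logarithmic
complex of a log toroidal family. For general classes of singularities the known
results concern surjectivity: see Kawakami \cite[Lemma~3.8]{Kawakami} for
Frobenius liftable pairs, and Kawakami and Sato \cite{KS} for one-forms on
strongly $F$-regular varieties. In these papers and in \cite{KW} the sheaf of
exact forms is replaced by its reflexive hull. The kernel of $\Ct$ is precisely
the difference between the two.

We settle the question for all normal Frobenius liftable varieties, with no
restriction on the dimension or on $p$. A lifting of Frobenius defines an
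operator $\xi$ on Zariski forms. We prove that $\Ct$ is an isomorphism in all
degrees \emph{if and only if} the complex
\[
  0 \longrightarrow \OO_X \xrightarrow{\ \theta\wedge\ } \Om^1_X
  \xrightarrow{\ \theta\wedge\ } \Om^2_X \xrightarrow{\ \theta\wedge\ } \cdots
\]
is exact for every nonzero, \'etale locally defined form $\theta=du/u$ fixed by
$\xi$. We also compute $\ker\Ct$ at the generic points of its support (Theorem
\ref{main}). This support has no isolated points, and it does not meet the
strongly $F$-regular locus. Hence \emph{Blickle's theorem, including the split
injection, holds for every normal Frobenius liftable variety which is strongly
$F$-regular outside finitely many closed points} (Theorem \ref{freg}). This
contains the toric case. It also covers all isolated normal Frobenius liftable
singularities, and with them all normal $F$-pure surface singularities except
one rational double point in characteristic $5$.

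No local model is available in this generality. We twist the differential by two
families of closed one-forms, which become gauge equivalent over an explicit
correspondence. One family contains many copies of a Koszul complex as direct
summands, and the other degenerates to the Frobenius pushforward of that Koszul
complex. A count of multiplicities shows that these summands account for all
associated primes. The comparison of twisted de Rham complexes with Koszul
complexes through a lifting of Frobenius is an idea we take from Ogus and
Vologodsky \cite{OV}, who work on smooth schemes. The forms fixed by $\xi$ were
used by Achinger, Witaszek and Zdanowicz \cite{AWZ} to study smooth projective
varieties.

The last section shows that neither hypothesis of Theorem \ref{freg} can be
dropped. In every characteristic $\Ct$ fails to be injective on a Frobenius
liftable variety that is smooth outside a curve. In odd characteristic it also
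fails to be injective on a strongly $F$-regular variety with one singular point.

\subsection{Notation and conventions}

Throughout, $k$ is a perfect field of characteristic $p>0$, $X$ is a normal
variety of dimension $n$ over $k$, and $i:U\hookrightarrow X$ is its smooth
locus, so that $\Om^\bullet_X=i_*\Omega^\bullet_U$. We use the absolute
Frobenius $F$; since $k$ is perfect, this amounts to identifying $X$ with its
Frobenius twist. The classical Cartier operator $C$ on closed forms on $U$ is
multiplicative, kills exact forms, and satisfies $C(f^p)=f$ and
$C(f^{p-1}df)=df$. The map $\Ct$ sends the class of a closed Zariski form
$\gamma$ to $C(\gamma)$.

Points need not be closed. For $z\in X$ let $A_z$ be the strict henselization of
$\OO_{X,z}$, a normal domain. A subscript $z$ on a module or complex always means
base change to the strict henselization. Zariski forms, $F_*$ and $C$ commute
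with \'etale base change \cite[\S2]{Blickle}, hence with this one. The
\emph{support} of a complex is the union of the supports of its cohomology
modules.

\subsection{Liftings of Frobenius}

We use a lifting of Frobenius only through the following datum.

\begin{definition}
A \emph{Cartier section} on $X$ is an $\OO_X$-linear map
$\xi:\Om^1_X\to F_*\Om^1_X$ with $d\circ\xi=0$ and $C\circ\xi=\id$.
\end{definition}

If $F_2$ lifts Frobenius on a flat lifting of $X$ to $W_2(k)$, then
$\frac1pF_2^*$ is a Cartier section on $U$ \cite{BTLM}, and applying $i_*$ gives
one on $X$. For normal singularities the converse also holds \cite[\S3]{KT1},
but we do not need it. A Cartier section induces one on every \'etale
$X$-scheme. The next lemma is the construction of \cite{BTLM}.

\begin{lemma}\label{sigma}
A Cartier section extends to a homomorphism of graded rings
$\xi:\Om^\bullet_X\to F_*\Om^\bullet_X$ with $\xi(f)=f^p$, $d\xi=0$ and
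$C\xi=\id$. There are $\OO_X$-linear maps $\sigma:F_*\Om^a_X\to\Om^a_X$ which
agree with $C$ on closed forms and satisfy
\begin{equation}\label{projection}
  \sigma(\xi(\alpha)\wedge\gamma)=\alpha\wedge\sigma(\gamma).
\end{equation}
In particular $\sigma d=0$ and $\sigma\xi=\id$.
\end{lemma}
\begin{proof}
It suffices to work on $U$ and apply $i_*$. Extend $\xi$ by exterior powers.
Since the wedge pairing into $\Omega^n_U$ is perfect, we can define
$\sigma(\gamma)$ by
\[
  \beta\wedge\sigma(\gamma)=C(\xi(\beta)\wedge\gamma)
  \qquad\text{for all }\beta\in\Omega^{n-a}_U .
\]
All assertions follow from the multiplicativity of $\xi$ and $C$.
\end{proof}

Put $\KK^\bullet=\ker\sigma$. Then
\begin{equation}\label{K}
  F_*\Om^\bullet_X\cong\bigoplus_a\Om^a_X[-a]\ \oplus\ \KK^\bullet ,
\end{equation}
the map $\Ct$ is surjective, and its kernel in degree $a$ is
$\HH^a(\KK^\bullet)$. The complex $\KK^\bullet$ is the direct image of an exact
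complex on $U$. As $i_*$ is left exact,
\begin{equation}\label{low}
  \HH^0(\KK^\bullet)=\HH^1(\KK^\bullet)=0 .
\end{equation}

\subsection{Arithmetic degree}

We need a version of the arithmetic degree of Bayer and Mumford \cite{BM} over a
local base. Its behaviour under degeneration, part (3) of Lemma \ref{delta}, is
familiar from \cite{STV}.

Let $(O,\mm)$ be a noetherian local ring, $P$ a polynomial ring over $O$ in
finitely many variables, filtered by total degree, and $Q$ a finitely generated
$P$-module. A filtration of $Q$ is \emph{good} if
$Q_m=\sum_lP_{\le m-m_l}\,q_l$ for some generators $q_l$ and integers $m_l$. If
$Q$ is killed by a power of $\mm$ and $\dim Q\le s$, put
\[
  e_s(Q)=\lim_{m\to\infty}\frac{s!}{m^s}\,\operatorname{length}_O(Q_m).
\]
By the theory of Hilbert polynomials this number is independent of the good
filtration, is additive in short exact sequences, and is positive exactly when
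$\dim Q=s$.

For arbitrary $Q$, let $Y_s$ be the set of primes $\pp\supseteq\mm P$ with
$\dim P/\pp\le s$, and let $T_s(Q)$ be the largest submodule of $Q$ supported in
$Y_s$. Then $Q/T_s(Q)$ has no associated prime in $Y_s$. Define
\begin{equation}\label{adeg}
  \delta_s(Q)=e_s(T_s(Q))
  =\sum_{\pp\supseteq\mm P,\ \dim P/\pp=s}
   \operatorname{length}\bigl(H^0_{\pp}(Q_\pp)\bigr)\,e_s(P/\pp).
\end{equation}
Thus $\delta_s$ is additive on direct sums and depends only on the localizations
of $Q$. All $\delta_s(Q)$ vanish if and only if no associated prime of $Q$
contains $\mm$.

\begin{lemma}\label{delta}
\begin{enumerate}
\item If $Q'\subseteq Q$, then $\delta_s(Q')\le\delta_s(Q)$.
\item If $\Delta\subseteq T_s(Q)$, then
$\delta_s(Q/\Delta)=\delta_s(Q)-e_s(\Delta)$.
\item For any good filtration, $\delta_s(Q)\le\delta_s(\gr Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts follow from $T_s(Q')\subseteq T_s(Q)$ and
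$T_s(Q/\Delta)=T_s(Q)/\Delta$. For the third, give $T_s(Q)$ the induced
filtration, which is good. Then $\gr T_s(Q)$ is a submodule of $\gr Q$, killed by
a power of $\mm$, with the same Hilbert function as $T_s(Q)$. So it lies in
$T_s(\gr Q)$ and has multiplicity $\delta_s(Q)$.
\end{proof}

\begin{lemma}\label{corr}
Let $t=(t_1,\dots,t_N)$ and $y=(y_1,\dots,y_N)$ be variables, let $a_{ij}\in O$,
and put
\[
  \Gamma=O[t,y]/(f_1,\dots,f_N),\qquad f_i=y_i^p+t_i-\sum_ja_{ij}t_j^p .
\]
Then $\Gamma$ is finite free over $O[t]$ and \'etale over $O[y]$. Regarding
$\Gamma$-modules as $O[t,y]$-modules, we have
\begin{enumerate}
\item $\delta_s(Q\otimes_{O[t]}\Gamma)=p^N\delta_s(Q)$ for finitely generated
$O[t]$-modules $Q$;
\item $\delta_s(Q\otimes_{O[y]}\Gamma)\le p^N\delta_s(Q)$ for finitely generated
$O[y]$-modules $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The monomials $y^\nu$ with $0\le\nu_i<p$ are a basis over $O[t]$, and
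$(\partial f_i/\partial t_j)$ is the identity matrix. This gives the first
assertion. Both extensions are quasi-finite, so a prime of $\Gamma$ lies in $Y_s$
if and only if its contraction does. Both are flat, so associated primes of an
extended module contract to associated primes. Hence
$T_s(Q\otimes\Gamma)=T_s(Q)\otimes\Gamma$, and we may assume $Q=T_s(Q)$.

(1) The relation $f_i$ expresses $y_i^p$ as a polynomial in $t$ of degree at most
$p$. So if $(Q_m)$ is a good filtration of $Q$, then
$\bigoplus_\nu Q_{m-|\nu|}\,y^\nu$ is a good filtration of $Q\otimes\Gamma$. Now
count lengths.

(2) The $O[y]$-algebra map $O[y,w_1,\dots,w_N]\to O[y,t]$, $w_i\mapsto f_i$, is
\'etale, hence flat. Therefore, if $Q^{j}=Q[t]/(f_1,\dots,f_j)Q[t]$, then $f_j$
is a nonzerodivisor on $Q^{j-1}$. We have $e_{s+N}(Q^0)=e_s(Q)$. Fix a good
filtration on $Q^0$ and give each $Q^j$ the quotient filtration. Since
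$\deg f_j\le p$,
\[
  \operatorname{length}Q^j_m\le
  \operatorname{length}Q^{j-1}_m-\operatorname{length}Q^{j-1}_{m-p}.
\]
By induction $\dim Q^j\le s+N-j$ and
$e_{s+N-j}(Q^j)\le p\,e_{s+N-j+1}(Q^{j-1})$. Finally, $Q^N=Q\otimes\Gamma$.
\end{proof}

\section{Cartier operator for Frobenius liftable varieties}

In this section $X$ carries a fixed Cartier section $\xi$. We refine the
decomposition \eqref{K} at each point and then deform it.

\subsection{Fixed logarithmic forms}

\begin{definition}
For $z\in X$ let $L_z\subseteq\Om^1_z$ be the group of forms $\theta=du/u$, with
$u\in A_z^\times$, such that $\xi(\theta)=\theta$. We write
$(\Om^\bullet_z,\theta)$ for the complex with differential
$\beta\mapsto\theta\wedge\beta$.
\end{definition}

For each $\theta\in L_z$ choose a unit $u_\theta$ with
$du_\theta/u_\theta=\theta$, taking $u_0=1$. Put
\[
  \xi_\theta(\beta)=u_\theta\,\xi(\beta),\qquad
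  \sigma_\theta(\gamma)=\sigma(u_\theta^{-1}\gamma).
\]

\begin{lemma}\label{summands}
These are $A_z$-linear maps of complexes
\[
  (\Om^\bullet_z,\theta)\xrightarrow{\ \xi_\theta\ }(F_*\Om^\bullet_z,d)
  \xrightarrow{\ \sigma_\theta\ }(\Om^\bullet_z,\theta).
\]
They satisfy $\sigma_\theta\xi_\theta=\id$, and $\sigma_{\theta'}\xi_\theta=0$
for $\theta'\ne\theta$.
\end{lemma}
\begin{proof}
Write $u=u_\theta$. Using $\xi(\theta)=\theta$ and Lemma \ref{sigma} we find
\begin{align*}
  d(u\,\xi(\beta))&=u\,\theta\wedge\xi(\beta)=u\,\xi(\theta\wedge\beta),\\
  \sigma(u^{-1}d\gamma)&=\sigma\bigl(d(u^{-1}\gamma)+\theta\wedge u^{-1}\gamma\bigr)
  =\theta\wedge\sigma(u^{-1}\gamma).
\end{align*}
By \eqref{projection}, $\sigma_{\theta'}\xi_\theta$ is multiplication by
$\sigma(v)$, where $v=u_\theta/u_{\theta'}$. We have $\sigma(1)=1$ and
\[
  0=\sigma(dv)=\sigma(\xi(\theta-\theta')\,v)=\sigma(v)(\theta-\theta').
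\]
Since $\Om^1_z$ is torsion free, $\sigma(v)=0$ if $\theta\neq\theta'$.
\end{proof}

As $F_*A_z$ has rank $p^n$, it follows that $L_z$ is finite. For a subgroup
$L\subseteq L_z$ put $K_L^\bullet=\bigcap_{\theta\in L}\ker\sigma_\theta$. The
lemma gives
\begin{equation}\label{KL}
  \KK^\bullet_z\cong\bigoplus_{0\ne\theta\in L}(\Om^\bullet_z,\theta)\ \oplus\
  K^\bullet_L .
\end{equation}

For the rest of this section let $X=\Spec S/I$ be affine, with
$S=k[x_1,\dots,x_N]$. The form $\xi(dx_j)-x_j^{p-1}dx_j$ on $X$ is closed and
killed by $C$. By \eqref{low} it equals $dg_j$ for some $g_j\in S$. So
$\xi(dx_j)$ is the image of the closed form
\[
  \eta_j=x_j^{p-1}dx_j+dg_j=\sum_ia_{ij}\,dx_i\ \in\Omega^1_S .
\]
For a vector $c=(c_1,\dots,c_N)$ with entries in an $S$-algebra define
$\Phi(c)_i=\sum_ja_{ij}c_j^p$. The map $\Phi$ is additive, and
\begin{equation}\label{Phi}
  \sum_jc_j^p\,\eta_j=\sum_i\Phi(c)_i\,dx_i .
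\end{equation}

Given $z\in X$, we write $(O,\mm,\kappa)$ for the strict henselization of $S$ at
$z$, so that $A_z=O/IO$, and we write $r$ for the dimension of the closure of
$z$. Since $\kappa$ is a separable closure of $k(z)$, we have
$\dim_\kappa\Omega^1_\kappa=r$ and $[\kappa:\kappa^p]=p^r$.

\begin{lemma}\label{enough}
There is a subgroup $L\subseteq L_z$ of order $p^r$ each of whose elements can be
written as $\sum_jc_j\,dx_j$ with $c\in O^N$ and $\Phi(c)=c$.
\end{lemma}
\begin{proof}
Consider the surjection $\rho:\kappa^N\to\Omega^1_\kappa$,
$c\mapsto\sum c_j\,dx_j$. By \eqref{Phi}, the form $\rho(\Phi(c))$ is closed and
the Cartier operator of $\kappa$ sends it to $\rho(c)$. Suppose that $\rho$ maps
$r$ vectors $c^1,\dots,c^r$ to a basis. Then
\[
  C\bigl(\rho(\Phi c^1)\wedge\dots\wedge\rho(\Phi c^r)\bigr)
  =\rho(c^1)\wedge\dots\wedge\rho(c^r)\ne0,
\]
so it also maps $\Phi c^1,\dots,\Phi c^r$ to a basis. The $\kappa$-spans of the
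sets $\Phi^e(\kappa^N)$ decrease with $e$, and by what we just saw their stable
value $V$ surjects onto $\Omega^1_\kappa$. The $p$-linear map $\Phi:V\to V$ has
image spanning $V$, and $\kappa$ is separably closed. By Lang's theorem
\cite[Prop.~4.1.1]{KatzModular}, $V$ is spanned by fixed vectors. Hence we can
choose $c^1,\dots,c^r$ fixed by $\Phi$.

The system $c-\Phi(c)=0$ has the identity as its Jacobian matrix, so the $c^l$
lift to fixed vectors in $O^N$. By \eqref{Phi} the corresponding forms in
$\Omega^1_O$ are closed and fixed by $C$. On a smooth variety such forms are
\'etale locally logarithmic \cite[III.4.14]{Milne}, so they equal $du_l/u_l$ with
$u_l\in O^\times$. Their images in $\Om^1_z$ lie in $L_z$. Let $L$ be the
subgroup they generate.

Suppose $\sum m_l\,du_l/u_l=0$ in $\Om^1_z$ with integers $m_l$. By \eqref{low},
$\prod u_l^{m_l}$ is a $p$-th power in $A_z$, hence in $\kappa$. Then
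$\sum m_l\,\rho(c^l)=0$, so $p$ divides every $m_l$. Thus $|L|=p^r$.
\end{proof}

From now on $L$ denotes such a subgroup, chosen for each point $z$.

\subsection{Twisted de Rham complexes}

Let $M$ be the graded $S$-module of global Zariski forms on $X$. One-forms act on
it by wedging on the left. We consider three bounded complexes of finitely
generated modules, the first two over $S[t]$ and the third over $S[y]$:
\begin{align*}
  G&=\bigl(M[t],\ \textstyle\sum_jt_j\,dx_j\bigr),\\
  E&=\bigl((F_*M)[t],\ d+\textstyle\sum_jt_j\,\eta_j\bigr),\\
  D&=\bigl((F_*M)[y],\ d+\textstyle\sum_jy_j\,dx_j\bigr).
\end{align*}
Here $t$ and $y$ are parameters, on which neither $d$ nor $F$ acts. By Lemma
\ref{sigma}, the maps $\xi$ and $\sigma$ split $E$ as $G\oplus E'$, where the
underlying module of $E'$ is $H^0(X,\KK^\bullet)[t]$.

Fix $z\in X$. For $\theta=\sum c_j\,dx_j\in L$, with $c$ as in Lemma
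\ref{enough}, put
\[
  G_\theta=\bigl(\Om^\bullet_z[t],\ \theta+\textstyle\sum_jt_j\,dx_j\bigr).
\]
This is the pull-back of $G_z$ under the translation $t\mapsto t+c$ of
$\Spec O[t]$. We have $\xi_\theta(dx_j\wedge\beta)=\eta_j\wedge\xi_\theta(\beta)$
and $\sigma_\theta(\eta_j\wedge\gamma)=dx_j\wedge\sigma_\theta(\gamma)$. So Lemma
\ref{summands} yields decompositions of complexes of $O[t]$-modules
\begin{equation}\label{EL}
  E_z\cong\bigoplus_{\theta\in L}G_\theta\ \oplus\ E_L,\qquad
  E'_z\cong\bigoplus_{0\ne\theta\in L}G_\theta\ \oplus\ E_L,
\end{equation}
where the underlying module of $E_L$ is $K^\bullet_L[t]$.

\begin{lemma}\label{gauge}
For all $a$ and $s$ we have $\delta_s(H^a(E_z))\le\delta_s(H^a(D_z))$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the ring of Lemma \ref{corr} for our matrix $(a_{ij})$. We show
that $E_z\otimes_{O[t]}\Gamma$ and $D_z\otimes_{O[y]}\Gamma$ become isomorphic
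after localizing at any prime $\qq$ of $\Gamma$. By flatness, \eqref{adeg} and
Lemma \ref{corr}, this gives
\[
  p^N\delta_s(H^a(E_z))=\delta_s(H^a(E_z)\otimes\Gamma)
  =\delta_s(H^a(D_z)\otimes\Gamma)\le p^N\delta_s(H^a(D_z)).
\]

Both complexes have the underlying module $F_*\Om^\bullet_z\otimes_O\Gamma$,
which is a module over $B=F_*O\otimes_O\Gamma$. The differential of the second
minus that of the first is $\sum_i\omega_i\,dx_i$, where
\[
  \omega_i=1\otimes y_i-\sum_ja_{ij}\otimes t_j\ \in B .
\]
The derivations $\partial_i=\partial/\partial x_i$ of $F_*O$ extend
$\Gamma$-linearly to $B$. The operators $\nabla_i=\partial_i+\omega_i$ on $B$
commute because the $\eta_j$ are closed. By the definition of $\eta_j$, the
element $\partial_i^{p-1}(a_{ij})$ is $-1$ for $i=j$ and $0$ otherwise. Also
$a_{ij}^p\otimes1=1\otimes a_{ij}$ in $B$. Jacobson's formula therefore gives
\[
  \nabla_i^p=\partial_i^p+\partial_i^{p-1}(\omega_i)+\omega_i^p
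  =1\otimes\Bigl(t_i+y_i^p-\sum_ja_{ij}t_j^p\Bigr)=0 .
\]
As in the proof of Cartier descent \cite[Thm.~5.1]{Katz}, put
\[
  \pi=\sum_{0\le\nu_i<p}\frac{(-x)^\nu}{\nu!}\,\nabla^\nu ,
\]
where $x_i$ stands for $x_i\otimes1$. Since $\nabla_i^p=0$, one has
$\nabla_i\pi=0$ and $1=\sum_\nu\frac{x^\nu}{\nu!}\,\pi(\nabla^\nu1)$. So the
elements killed by all $\nabla_i$ generate the unit ideal of $B$. The ring
$B_\qq$ is local, because $B$ is finite free over $\Gamma$ and
$B^p\subseteq\Gamma$. Hence one of these elements, say $b$, is a unit of $B_\qq$.
It satisfies $db=-b\sum\omega_i\,dx_i$, and therefore
\[
  \bigl(d+\textstyle\sum y_j\,dx_j\bigr)(b\gamma)
  =b\,\bigl(d+\textstyle\sum t_j\,\eta_j\bigr)(\gamma).
\]
Multiplication by $b$ is the required isomorphism.
\end{proof}

\section{Cartier isomorphism for Frobenius liftable varieties}

We now show that the complement $K^\bullet_L$ in \eqref{KL} is exact when $z$ is
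a generic point of the support of $\KK^\bullet$. The applications to isolated and
to strongly $F$-regular singularities follow quickly from this.

\subsection{The kernel of the Cartier operator}

Keep the affine setting of the previous section. The number $p^r$ appears in the
next proof twice, as the order of $L$ and as the degree $[\kappa:\kappa^p]$. The
argument rests on the equality of these two numbers.

\begin{proposition}\label{noass}
For every $z\in X$ and every $a$, no associated prime of the $O[t]$-module
$H^a(E_L)$ contains $\mm$.
\end{proposition}
\begin{proof}
Filter the terms of $D$ by degree in $y$. The differential raises this degree by
at most one, and its leading part is the differential of
\[
  \bar D=\bigl((F_*M)[y],\ \textstyle\sum_jy_j\,dx_j\bigr).
\]
Up to renaming the variables, $\bar D$ is obtained from $G$ by restricting
scalars along the Frobenius of $S$. Over $O$ this restriction commutes with
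$T_s$, preserves good filtrations, and multiplies lengths by
$[\kappa:\kappa^p]$. So at every point $z$
\begin{equation}\label{Dbar}
  \delta_s(H^a(\bar D_z))=p^r\,\delta_s(H^a(G_z)).
\end{equation}

Let $\mathcal Z,\mathcal B$ be the cycles and boundaries of $D$ in degree $a$,
and $\bar{\mathcal Z},\bar{\mathcal B}$ those of $\bar D$. Writing $\ini$ for the
module of leading terms of a submodule, we have
\[
  \bar{\mathcal B}\subseteq\ini\mathcal B\subseteq\ini\mathcal Z
  \subseteq\bar{\mathcal Z}.
\]
Put $\Delta=\ini\mathcal B/\bar{\mathcal B}\subseteq H^a(\bar D)$. The induced
filtration on $H^a(D)$ is good, and
\[
  \gr H^a(D)=\ini\mathcal Z/\ini\mathcal B\ \subseteq\ H^a(\bar D)/\Delta .
\]
All these constructions commute with the flat base change $S\to O$.

Suppose $z$ and $s$ are such that $\Delta_z\subseteq T_s(H^a(\bar D_z))$.
Translations preserve the degree filtration of $O[t]$, so
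$\delta_s(H^a(G_\theta))=\delta_s(H^a(G_z))$. Using in turn \eqref{EL}, Lemma
\ref{gauge}, Lemma \ref{delta} and \eqref{Dbar}, we get
\begin{align*}
  p^r\delta_s(H^a(G_z))+\delta_s(H^a(E_L))
  &=\delta_s(H^a(E_z))\\
  &\le\delta_s(H^a(D_z))\\
  &\le\delta_s(H^a(\bar D_z)/\Delta_z)\\
  &=p^r\delta_s(H^a(G_z))-e_s(\Delta_z).
\end{align*}
For such $z$ and $s$ we conclude that
\begin{equation}\label{vanish}
  \delta_s(H^a(E_L))=0\qquad\text{and}\qquad e_s(\Delta_z)=0 .
\end{equation}

If $\Delta\ne0$, let $z$ be a minimal prime over its annihilator in $S$. This is
a point of $X$. Since $\Delta$ is finitely generated over $S[y]$, the module
$\Delta_z$ is nonzero, and it is killed by a power of $\mm$. Taking
$s=\dim\Delta_z$ contradicts \eqref{vanish}. Hence $\Delta=0$, and so
\eqref{vanish} holds for all $z$ and all $s$.
\end{proof}

To return from $E$ to the untwisted complex we must control supports near $t=0$.
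Regard $\Phi$ as the $S$-endomorphism of $\Spec S[t]$ given by
$\Phi^*(t_i)=\sum_ja_{ij}t_j^p$.

\begin{lemma}\label{stable}
Let $\Lambda$ and $\Sigma$ be the supports of $G$ and $E'$ in $\Spec S[t]$. Then
$\Phi(\Lambda)\subseteq\Lambda$ and $\Phi(\Sigma)\subseteq\Sigma$.
\end{lemma}
\begin{proof}
Write $\Phi=\lambda\circ\psi$, where $\lambda$ and $\psi$ are the $S$-morphisms
with $\lambda^*(t_i)=\sum_ja_{ij}t_j$ and $\psi^*(t_i)=t_i^p$. Let $\varphi$ be
the endomorphism which is Frobenius on $S$ and fixes the $t_i$. Then
$\psi\circ\varphi$ is the absolute Frobenius, so it is the identity on points.

The terms of $G$ are extended from $S$, and $\lambda$ is a morphism of flat
$S$-schemes. Hence $\lambda^*G=(M[t],\sum t_j\eta_j)$ is also the derived
pull-back of $G$, and it is supported in $\lambda^{-1}(\Lambda)$. The maps $\xi$
and $\sigma$ make $G$ a direct summand of
$\varphi_*\lambda^*G=((F_*M)[t],\sum t_j\eta_j)$. Thus
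$\Lambda\subseteq\varphi(\lambda^{-1}(\Lambda))$. Applying $\lambda\circ\psi$
gives $\Phi(\Lambda)\subseteq\Lambda$.

Let $\zeta$ be a generic point of $\Sigma$ and let $z\in X$ be its image in
$\Spec S$. Choose a point $\zeta'$ of $\Spec O[t]$ over $\zeta$. The prime
$\zeta'$ contains $\mm$. It is minimal in the support of $E'_z$, since
$\Spec O[t]\to\Spec S[t]$ is flat with zero-dimensional fibers. So it is
associated to some $H^a(E'_z)$. By \eqref{EL} and Proposition \ref{noass} it lies
in the support of $G_\theta$ for some nonzero $\theta=\sum c_j\,dx_j$ in $L$.
Because $\Phi(c)=c$, translation by $c$ commutes with $\Phi$, so the support of
$G_\theta$ is stable under $\Phi$ by the first part. It is contained in the
support of $E'_z$ by \eqref{EL}. Hence $\Phi(\zeta)\in\Sigma$, and
$\Phi(\Sigma)\subseteq\Sigma$ follows by continuity.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a normal variety with a Cartier section, for instance a normal
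Frobenius liftable variety. Let $Z\subseteq X$ be the closed set where $\Ct$
fails to be an isomorphism in some degree.
\begin{enumerate}
\item If $z$ is the generic point of an irreducible component of $Z$, then $z$ is
not a closed point, and for every $a$
\[
  \ker\bigl(\Ct:\HH^a(F_*\Om^\bullet_X)\to\Om^a_X\bigr)_z\ \cong\
  \bigoplus_{0\ne\theta\in L_z}H^a(\Om^\bullet_z,\theta).
\]
\item $\Ct$ is an isomorphism in all degrees if and only if
$(\Om^\bullet_z,\theta)$ is exact for every $z\in X$ and every nonzero
$\theta\in L_z$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $X$ is affine. By \eqref{K}, $Z$ is the support of
$\KK^\bullet$. We use twice the following consequence of Nakayama's lemma. Take a
bounded complex of finitely generated modules over a noetherian local ring, and a
sequence in the maximal ideal which is regular on each nonzero term. Then the
complex is exact if and only if its reduction modulo the sequence is exact.
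Applied to the localizations of $E'$ and the sequence $t$, this shows that
$Z=\Sigma\cap\{t=0\}$.

Let $J\subseteq S[t]$ be the radical ideal of $\Sigma$, and let
$J_0=\{f(0):f\in J\}\subseteq S$. The ideal $J_0$ defines $Z$. Lemma \ref{stable}
gives $\Phi^*(J)\subseteq J$. For $f\in J$ we have
$(\Phi^*)^e(f)\equiv f(0)$ modulo $(t)^{p^e}$, and therefore
\[
  J_0\subseteq J+(t)^{p^e}\qquad\text{for all }e .
\]

Now let $z$ be as in (1), and let $W$ be the localization of $O[t]$ at
$(\mm,t)$. Krull's intersection theorem gives $J_0W\subseteq JW$. By the choice
of $z$, the ideal $J_0O$ contains a power of $\mm$, and hence so does $JW$. The
module $H^a(E_L)\otimes W$ is a direct summand of $H^a(E')\otimes W$. It is
therefore killed by a power of $J$, and so by a power of $\mm$. By Proposition
\ref{noass} it is zero. Thus $E_L\otimes W$ is exact, and reducing modulo $t$
shows that $K^\bullet_L$ is exact.

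If $z$ were closed, we would have $r=0$ and $L=0$. Then
$\KK^\bullet_z=K^\bullet_L$ would be exact, contrary to $z\in Z$. By Lemma
\ref{summands}, $K^\bullet_{L_z}$ is a direct summand of $K^\bullet_L$, so it is
exact as well. The formula in (1) now follows from \eqref{KL} for the group
$L_z$.

If $Z$ is empty, all the complexes in (2) are exact by \eqref{KL}. If $Z$ is not
empty, one of them fails to be exact by (1).
\end{proof}

\subsection{Isolated and strongly \texorpdfstring{$F$}{F}-regular singularities}

Following Hochster and Huneke \cite{HH}, $X$ is \emph{strongly $F$-regular} at
$z$ if for every nonzero $c\in\OO_{X,z}$ there are $e>0$ and an
$\OO_{X,z}$-linear map $F^e_*\OO_{X,z}\to\OO_{X,z}$ sending $c$ to $1$. This
property passes to generizations of $z$.

\begin{lemma}\label{field}
Suppose that $X$ has a Cartier section and is strongly $F$-regular at $z$. Then
$(\Om^\bullet_z,\theta)$ is exact for every nonzero $\theta\in L_z$.
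\end{lemma}
\begin{proof}
Since $\Om^1_z$ is torsion free, there is an $A_z$-linear map $v:\Om^1_z\to A_z$
with $v(\theta)\ne0$. The domain $A_z$ is algebraic over $\OO_{X,z}$, so each of
its nonzero ideals contains a nonzero element of $\OO_{X,z}$. Replacing $v$ by a
multiple, we may assume that $c=v(\theta)$ is such an element. Strong
$F$-regularity and base change give an $A_z$-linear map $\tau:F^e_*A_z\to A_z$
with $\tau(c)=1$. Consider the $A_z$-linear map
\[
  v':\ \Om^1_z\xrightarrow{\ \xi^e\ }F^e_*\Om^1_z
  \xrightarrow{\ F^e_*v\ }F^e_*A_z\xrightarrow{\ \tau\ }A_z .
\]
As $\xi^e(\theta)=\theta$, we have $v'(\theta)=1$. Over the smooth locus $v'$ is
a vector field, so contraction with it is an operator $\iota$ on
$\Om^\bullet_z$. It satisfies
$\iota(\theta\wedge\beta)+\theta\wedge\iota(\beta)=\beta$.
\end{proof}

\begin{theorem}\label{freg}
Let $X$ be a normal variety with a Cartier section, for instance a normal
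Frobenius liftable variety. Then $\Ct$ is an isomorphism at every strongly
$F$-regular point. If $X$ is strongly $F$-regular outside finitely many closed
points, then
\[
  \Ct:\ \HH^a(F_*\Om^\bullet_X)\longrightarrow\Om^a_X
\]
is an isomorphism on all of $X$ for every $a$, and its inverse is induced by a
split injection of complexes $\bigoplus_a\Om^a_X[-a]\to F_*\Om^\bullet_X$.
\end{theorem}
\begin{proof}
By Theorem \ref{main}(1) and Lemma \ref{field}, $X$ is not strongly $F$-regular
at any generic point of $Z$, and hence at no point of $Z$. Under the second
hypothesis $Z$ therefore consists of closed points, so it is empty by Theorem
\ref{main}(1). The split injection is the one in \eqref{K}.
\end{proof}

Conversely, the degree one part of such an injection is a Cartier section. So
among normal varieties that are strongly $F$-regular outside a finite set, the
full conclusion of Blickle's theorem holds exactly for those with a Cartier
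section.

Whether $\Ct$ is an isomorphism can be checked on an \'etale cover, so for this
part of the conclusion it is enough that Frobenius lifts \'etale locally.

\begin{corollary}
The Cartier operator $\Ct$ is an isomorphism in all degrees in each of the
following cases.
\begin{enumerate}
\item $X$ is strongly $F$-regular and \'etale locally Frobenius liftable.
\item $X$ is normal with isolated singularities and \'etale locally Frobenius
liftable.
\item $X$ is a good quotient of a smooth variety by a reduced linearly reductive
group scheme.
\item $k$ is algebraically closed and $X$ is a normal $F$-pure surface which, if
$p=5$, has no rational double point of type $E_8^1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Cases (1) and (2) follow from Theorem \ref{freg}. The quotients in (3) are
locally Frobenius liftable by \cite{AWZ2} (see \cite[\S2]{Kawakami}). They are
strongly $F$-regular because their affine coordinate rings are direct summands of
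regular rings \cite{HH}. The surfaces in (4) are locally Frobenius liftable by
the classification of Kawakami and Takamatsu \cite{KT1,KT2}, so (2) applies.
\end{proof}

Affine toric rings are direct summands of regular rings, and $x^m\mapsto x^{pm}$
lifts Frobenius. Thus (1) contains the toric and toroidal cases of
\cite{Blickle}. Case (4) includes the cusp singularities, which are not rational.

\section{Obstructions to injectivity}

The finite set in Theorem \ref{freg} cannot be replaced by a curve. In particular
the split injection of \cite{BTLM} is not always a quasi-isomorphism.

\begin{proposition}
For every $p$ there is a normal affine Frobenius liftable variety, smooth outside
a curve, on which $\Ct$ is not injective in degree $2$.
\end{proposition}
\begin{proof}
If $p$ is odd, let $T=\mathbb G_m^p$ and let $g$ act on functions by
$x_j\mapsto x_{j+1}$, with indices modulo $p$. If $p=2$, let $T=\mathbb G_m^3$
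and let $g$ exchange $x_1,x_2$ and invert $x_3$. Put $X=T/\langle g\rangle$.
Since $g$ permutes the monomials, the orbit sums form a basis of the invariant
ring over any coefficient ring. So the invariants over $W_2(k)$ lift $X$, and
$x^m\mapsto x^{pm}$ lifts its Frobenius.

The fixed locus of $g$ is a curve of codimension at least two, and the action is
free elsewhere. Hence $X$ is smooth outside a curve, and the Zariski forms on $X$
are the invariant forms on $T$. Put
\[
  u=x_1\cdots x_p,\qquad\theta=\frac{du}{u},\qquad
  w=\sum_{j=1}^pj\,\frac{dx_j}{x_j}.
\]
Then $u$ is a unit on $X$, the form $\theta$ is nonzero and fixed by $\xi$, and
$gw=w-\theta$. So $\theta\wedge w$ is invariant, and wedging with $\theta$ kills
it. Suppose $\theta\wedge w=\theta\wedge\beta$ with $\beta$ invariant. As
$\theta$ is part of a basis of $\Omega^1_T$, we get $w-\beta=h\theta$ for a
function $h$ on $T$. Applying $1-g$ gives $h-gh=1$, which is impossible at a
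fixed point of $g$. Thus $H^2(\Om^\bullet_z,\theta)\ne0$ for some $z$, and
\eqref{KL} finishes the proof.
\end{proof}

The lifting hypothesis cannot be dropped either, even for a singularity that is
both isolated and strongly $F$-regular.

\begin{proposition}
Let $p$ be odd and let $X\subseteq\mathbb A^5$ be the zero locus of
$q=x_0^2+x_1x_2+x_3x_4$. Then $X$ is strongly $F$-regular with one singular
point, and $\Ct$ is not injective in degree $4$.
\end{proposition}
\begin{proof}
The origin is the only singular point. The monomial $x_0(x_1x_2)^{p-1}$ occurs in
$x_0q^{p-1}$, so $x_0q^{p-1}\notin(x_0^p,\dots,x_4^p)$. Hence $X$ is strongly
$F$-regular by Glassbrenner's criterion \cite{Glassbrenner}.

Let $Q\subseteq\mathbb P^4$ be the quadric threefold $q=0$. The sheaves
$\OO_Q(l)$ have no higher cohomology for $l\ge-2$. The conormal and Euler
sequences then show that $H^j(Q,\Omega^1_Q(m))=0$ for $j>0$ and $m\ge0$, except
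that $H^1(Q,\Omega^1_Q)=k$. The quadratic form gives $T_Q\cong\Omega^1_Q(2)$, and
$\Omega^3_Q\cong\OO_Q(-3)$, so $\Omega^2_Q\cong\Omega^1_Q(-1)$. Therefore the
only nonzero group $H^j(Q,\Omega^a_Q(m))$ with $j,m>0$ is
$H^1(Q,\Omega^2_Q(1))=k$.

The smooth locus $U$ is a $\mathbb G_m$-torsor over $Q$. The weight $m$ part of
the direct image of $\Omega^a_U$ is an extension of $\Omega^{a-1}_Q(m)$ by
$\Omega^a_Q(m)$. Denoting weights by subscripts, we obtain for all $a$
\[
  H^j(U,\Omega^a_U)_p=0\ \ (j\ge1),\qquad
  H^j(U,\Omega^a_U)_1=0\ \ (j\ge2),
\]
and $H^1(U,\Omega^3_U)_1=k$. The first vanishing identifies
$\mathbb H^4(U,\Omega^\bullet_U)_p$ with the weight $p$ part of the fourth
cohomology of the complex of global Zariski forms. The Cartier isomorphism on $U$
divides weights by $p$, so the conjugate spectral sequence in weight $p$ reads
\[
  E_2^{j,a}=H^j(U,\Omega^a_U)_1\ \Longrightarrow\
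  \mathbb H^{j+a}(U,\Omega^\bullet_U)_p .
\]
It degenerates by the second vanishing, and its edge map to $E_2^{0,4}$ is $\Ct$.
The kernel of this map is $E_2^{1,3}\ne0$.
\end{proof}

\end{document}
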